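\documentclass{amsart}

\usepackage{a4wide,amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prb}{\mathbf{P}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title[Uniqueness in Mean Field Games with several populations]{Necessary and sufficient conditions for uniqueness in finite-horizon Mean Field Games with several populations}
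\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second order Mean Field Games with any number of populations and general nonlocal couplings, on a torus of dimension at least two. We characterize the couplings that give uniqueness for all convex Hamiltonians, horizons and initial distributions. The criterion is a monotonicity with weights in which running and terminal costs play different roles, and it is strictly weaker than the weighted monotonicity used so far. If the running costs violate it, quadratic Hamiltonians with time-independent potentials can produce a number of solutions exponential in the horizon. For pairwise interactions, symmetric or not, we also determine exactly the horizons and noise intensities for which uniqueness holds. The multiple solutions come from an embedding of finite games with logit response into the system of PDEs.
\end{abstract}
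\keywords{Mean Field Games, several populations, uniqueness, multiple solutions, critical horizon, logit equilibrium}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the number of solutions of the system of PDEs that describes a finite-horizon Mean Field Game (MFG) among $n$ populations,
\begin{equation}\label{mfg}
\left\{
\begin{array}{l}
-\partial_t v_i+H_i(t,x,Dv_i)=\frac12\sigma_i^2\Delta v_i+F_i(x,m(t))\quad\text{in }(0,T)\times\T^d,\\[5pt]
\partial_t m_i-\dv\big(D_pH_i(t,x,Dv_i)\,m_i\big)=\frac12\sigma_i^2\Delta m_i\quad\text{in }(0,T)\times\T^d,\\[5pt]
v_i(T,x)=g_i(x)+G_i(x,m(T)),\qquad m_i(0)=\nu_i,\qquad i=1,\dots,n.
\end{array}
\right.
\end{equation}
Here $m(t)=(m_1(t),\dots,m_n(t))$ is a vector of probability measures, the constants $\sigma_i$ are positive, and the Hamiltonians are convex in $p$. The populations interact through the nonlocal couplings $F_i$ and $G_i$. For two vectors of measures we write
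\begin{equation}\label{Q}
Q_i^F(m,m'):=\int_{\T^d}\big(F_i(x,m)-F_i(x,m')\big)\,d(m_i-m_i')(x),
\end{equation}
and we define $Q_i^G$ in the same way.

Uniqueness for \eqref{mfg} is classically obtained either from monotonicity or from a short horizon. For $n=1$ the monotonicity condition of Lasry and Lions \cite{LL} is $Q^F,Q^G\ge0$. For several populations Cirant \cite{Cir} summed these expressions over $i$. Bardi and Fischer \cite[Section 5]{BF} improved this by using $\sum_i\lambda_iQ_i^F$ and $\sum_i\lambda_iQ_i^G$ with fixed positive weights $\lambda_i$. They also built games with multiple solutions, and observed that for two populations a wide gap separates their examples from their sufficient conditions. In the examples neither population is averse to its own crowding, while for uniqueness this aversion has to dominate the interaction between the populations. The results for short horizon \cite{BF,BC} give thresholds that come from a priori estimates and depend on the size of the data.

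We give necessary and sufficient conditions in both regimes, for $d\ge2$ and every $n$. The first result concerns arbitrary horizons. For a nonempty set $I\subseteq\{1,\dots,n\}$, call $(m,m')$ an \emph{$I$-pair} if $m_j=m_j'$ for all $j\notin I$. Consider the following weighted monotonicity.
\begin{description}
\item[(WM)] For every nonempty $I$ and every $I$-pair $(\mu,\mu')$ there are numbers $\lambda_i\ge0$, $i\in I$, not all zero, such that
\[
\sum_{i\in I}\lambda_iQ_i^G(\mu,\mu')\ge0,\qquad\text{and}\qquad\sum_{i\in I}\lambda_iQ_i^F(m,m')\ge0\ \text{ for all $I$-pairs }(m,m').
\]
\end{description}
We prove that \emph{\eqref{mfg} has at most one solution for all $H_i$, $g_i$, $\nu_i$ and $T$ if and only if {\rm(WM)} holds} (Theorem \ref{thm:all}). No symmetry, potential structure or differentiability in $m$ is assumed. Note that some weights may vanish, and that they may depend on the terminal pair but not on the running pair. If the running costs alone violate (WM), then Hamiltonians of the form $\frac12|p|^2-V_i(x)$ give at least $2^{\lfloor T/T_0\rfloor}$ solutions, whatever the noise and the terminal coupling (Theorem \ref{thm:many}).

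The second result concerns a given horizon and given noise intensities. Let the interactions be pairwise, that is, let $F$ and $G$ be linear in $m$, and normalize the Hamiltonians by asking that $D_pH_i$ be $1$-Lipschitz in $p$. We associate to the interaction kernels an explicit compact set $\cA_T$ of $n\times n$ matrices, and prove that \emph{uniqueness holds for all such Hamiltonians and all $g_i,\nu_i$ if and only if}
\[
\det\big(\diag(\sigma_1^2,\dots,\sigma_n^2)+A\big)\ge0\qquad\text{for all }A\in\cA_T
\]
(Theorem \ref{thm:T}). This identifies the end of the short-horizon regime exactly, the endpoint included.

Section \ref{sec:ex} applies both theorems to the periodic analogue of the linear model of \cite{BF}. For two populations coupled through the running costs, the gap closes in favour of the sufficient condition found there. With three populations there is a new effect. Let each population avoid itself with intensity $1$, and avoid the next one, in cyclic order, with intensity $\gamma\ge0$. As a terminal cost this interaction gives uniqueness for every $\gamma$. As a running cost, with common noise intensity $\sigma$, it does so exactly when $(\gamma-2)T\le3\sigma^2$.

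The sufficiency proofs are short. Necessity rests on Theorem \ref{thm:embed}, which transfers robust equilibria of certain finite games to \eqref{mfg}. Its main ingredient is proved in the Appendix: at a fixed noise level, a time-independent potential and a terminal cost can make the optimal diffusion imitate any prescribed random step path. This is where $d\ge2$ is used. We do not settle necessity for $d=1$, nor for local couplings.

Some further references are in order. MFGs were introduced in \cite{LL,HMC}. Multiple solutions were found in particular models with one population in \cite{BF,BrC,Cir2}, and with two populations in \cite{Cir,ABC,CV,BF}. Uniqueness without the condition of Lasry and Lions is known under displacement monotonicity \cite{MM}, under the conditions of Graber and M\'esz\'aros \cite{GM}, and for mildly non-monotone couplings \cite{CP}. These criteria also restrict the Hamiltonian or the other data, so they are consistent with our results.

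Several of our tools are borrowed. Weighted monotonicity goes back to Rosen \cite{Ros}, and logit equilibria to McKelvey and Palfrey \cite{MP}. The idea that concatenation in time makes diagonal weights necessary comes from robust control \cite{MT,Sh}. For the Hopf--Cole transform in MFGs see \cite{Gu}. For the use of Girsanov's theorem and relative entropy together with monotonicity see \cite{CL,CTZ}.

\section{From finite games to the MFG system}\label{sec:embed}

\subsection{The mean field game}
We denote by $|x-y|$ the distance on $\T^d=\R^d/\Z^d$, and by $\cP$ the compact space of probability measures on $\T^d$ with the Kantorovich distance $d_1$. We write $\langle f,\mu\rangle=\int f\,d\mu$, and $W$ is a $d$-dimensional Wiener process. The following assumption is in force throughout the paper.
\begin{description}
\item[(FG)] The functions $F_i,G_i:\T^d\times\cP^n\to\R$ are continuous, and Lipschitz in $x$ uniformly in $m$.
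\end{description}
By \emph{data} we mean $(H_i,g_i,\nu_i)_{1\le i\le n}$. We use three classes of data, each contained in the previous one.
\begin{itemize}
\item \emph{Admissible data}: $g_i$ is smooth, $\nu_i\in\cP$, and $H_i$ is convex and differentiable in $p$. Moreover $[0,T]$ is a finite union of intervals on whose closures $H_i$ and $D_pH_i$ extend continuously in $(t,x,p)$.
\item \emph{Normalized data}: in addition, $|D_pH_i(t,x,p)-D_pH_i(t,x,p')|\le|p-p'|$.
\item \emph{Mechanical data}: $H_i=\frac12|p|^2-V_i(x)$, where $V_i,g_i\in C^\infty(\T^d)$, and $\nu_i$ has a smooth positive density.
\end{itemize}

\begin{defn}
A \emph{solution} of \eqref{mfg} is a pair $(v,m)$ such that, for each $i$:
\begin{enumerate}[(i)]
\item $v_i$ is continuous on $[0,T]\times\T^d$, Lipschitz in $x$ uniformly in $t$, and satisfies the terminal condition. Outside a finite set of times it is of class $C^{1,2}$ and solves the first equation.
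\item $m_i(t)=\Law X_i(t)$, where
\begin{equation}\label{sde}
dX_i=-D_pH_i\big(t,X_i,Dv_i(t,X_i)\big)dt+\sigma_i\,dW,\qquad\Law X_i(0)=\nu_i.
\end{equation}
\end{enumerate}
\end{defn}
The drift in \eqref{sde} is bounded. Hence, by Girsanov's theorem, \eqref{sde} has a weak solution that is unique in law. Its marginals solve the second equation of \eqref{mfg} in the sense of distributions.

Given $\sigma>0$, smooth $V,g$, and $x\in\T^d$, let $R_x$ be the probability on $C([0,T];\T^d)$ whose density with respect to the law of $x+\sigma W$ is proportional to
\begin{equation}\label{Rx}
\exp\Big(-\frac1{\sigma^2}\Big[\int_0^TV(X(t))\,dt+g(X(T))\Big]\Big).
\end{equation}
Let $\tau$ be the measure $dt+\delta_T$ on $[0,T]$. We compare paths, and laws of paths, by
\begin{equation}\label{rho}
\rho(X,Y):=\int_{[0,T]}|X(t)-Y(t)|\,\tau(dt),\qquad d_\rho(R,\Pi):=\inf\big\{\E\rho(X,Y):X\sim R,\ Y\sim\Pi\big\}.
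\end{equation}

We will use twice the following standard fact.
\begin{description}
\item[(I)] If $d\ge2$, any finite list of distinct points of $\T^d$ can be carried to any other such list of the same length by a smooth isotopy of $\T^d$.
\end{description}

\subsection{Finite games and their embedding}
Fix $T$ and $\sigma_1,\dots,\sigma_n$. A \emph{plan} is a map $k:[0,T]\to\cP$ that is constant on each interval $[(a-1)T/r,aT/r)$, $a=1,\dots,r$, for some integer $r$. Its value at $T$ is arbitrary.

A \emph{finite game} consists, for each $i$, of a finite set $Z_i$, plans $k_{i,z}$ for $z\in Z_i$, and a probability vector $(\pi_{i,z})_{z\in Z_i}$ with positive entries. For a measurable flow $m:[0,T]\to\cP^n$, the cost of a plan and the logit response are
\begin{gather*}
c_{i,z}(m):=\int_0^T\langle F_i(\cdot,m(t)),k_{i,z}(t)\rangle\,dt+\langle G_i(\cdot,m(T)),k_{i,z}(T)\rangle,\\
\ell_{i,z}(m):=\frac{\pi_{i,z}\,e^{-c_{i,z}(m)/\sigma_i^2}}{\sum_{w\in Z_i}\pi_{i,w}\,e^{-c_{i,w}(m)/\sigma_i^2}}.
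\end{gather*}
Let $\Sigma$ be the product of the simplices of probability vectors on $Z_1,\dots,Z_n$. For $\alpha\in\Sigma$ set
\[
m_i^\alpha(t):=\sum_{z\in Z_i}\alpha_{i,z}k_{i,z}(t),\qquad\Lambda(\alpha):=\ell(m^\alpha)\in\Sigma.
\]

\begin{defn}
A nonempty compact convex set $B\subseteq\Sigma$ is a \emph{trap} if there is an invertible linear map $L$ of the tangent space of $\Sigma$ such that $\alpha+L(\Lambda(\alpha)-\alpha)$ is interior to $B$ for all $\alpha\in B$. The interior is taken in the affine hull of $\Sigma$.
\end{defn}
By compactness, a trap remains a trap when $\Lambda$ is changed by a uniformly small amount. If $\Lambda$ is $C^1$ near a fixed point $\alpha^*$ and $\mathrm{Id}-D\Lambda(\alpha^*)$ is invertible, then all small closed balls centred at $\alpha^*$ are traps, with $L=(\mathrm{Id}-D\Lambda(\alpha^*))^{-1}$.

\begin{thm}\label{thm:embed}
Assume that $d\ge2$ and that some finite game has $N$ pairwise disjoint traps. Then there are normalized data for which \eqref{mfg} has at least $N$ solutions with distinct flows $m$. If all the measures $k_{i,z}(T)$ are Dirac masses, the data can be taken mechanical.
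\end{thm}

\begin{proof}
In Steps 1--4 we assume $k_{i,z}(T)=\delta_{y_{i,z}}$. After a small perturbation, which preserves the traps, all values of all plans have finite support, and for each $i$ the points $y_{i,z}$, $z\in Z_i$, are distinct. Let $\zeta_i:\T^d\to Z_i$ be a Borel map such that $y_{i,\zeta_i(x)}$ is nearest to $x$ among these points.

Fix a small $\eps>0$. The letter $C$ denotes constants that depend only on $d$, $F$, $G$, $T$, the $\sigma_i$ and the finite game.

\smallskip\noindent\emph{Step 1: choice of the data.}
Take $M\ge\eps^{-2}$ such that all plans are constant on the $M$ equal subintervals of $[0,T)$. Define a random path $Y_i$ as follows. Draw $z$ with law $\pi_i$. Given $z$, let $Y_i$ be constant on each subinterval, with independent values, in such a way that $Y_i(t)$ has law $k_{i,z}(t)$. Finally set $Y_i(T)=y_{i,z}$, so that $z=\zeta_i(Y_i(T))$.

The law of $Y_i$ has finite support. Proposition \ref{prop:app} in the Appendix gives mechanical data $(V_i,g_i,\nu_i)$ whose laws $R_{i,x}$, defined by \eqref{Rx}, satisfy
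\begin{equation}\label{e}
\int e_i(x)\,\nu_i(dx)<\eps,\qquad e_i(x):=d_\rho(R_{i,x},\Law Y_i).
\end{equation}

\smallskip\noindent\emph{Step 2: the response to a flow.}
For $m\in C([0,T];\cP^n)$ let
\[
J_i(X,m):=\int_0^TF_i(X(t),m(t))\,dt+G_i(X(T),m(T)).
\]
Let $P_{i,x}^m$ be the probability proportional to $e^{-J_i(\cdot,m)/\sigma_i^2}R_{i,x}$, and let $P_i^m:=\int P_{i,x}^m\,\nu_i(dx)$. Under $P_i^m$, let $q_{i,z}(m)$ be the probability of the event $\{\zeta_i(X(T))=z\}$, and let $k_{i,z}^m(t)$ be the law of $X(t)$ conditioned on this event. We claim that, for small $\eps$ and all $m$,
\begin{equation}\label{resp}
|q_{i,z}(m)-\ell_{i,z}(m)|\le C\eps,\qquad\int d_1\big(k_{i,z}^m(t),k_{i,z}(t)\big)\,\tau(dt)\le C\eps.
\end{equation}

To prove this, drop the index $i$, fix $x$, and put $\bar e:=e(x)+\eps$. Couple $X\sim R_x$ with $Y$ so that $\E\rho(X,Y)\le\bar e$, and let $z=\zeta(Y(T))$. By (FG), $|J(X,m)-J(Y,m)|\le C\rho(X,Y)$. Given $z$, the variable $J(Y,m)$ has mean $c_z(m)$, and it is a constant plus a sum of $M$ independent terms bounded by $C/M$. Its conditional variance is therefore at most $C\eps^2$, and
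\[
\E|J(X,m)-c_z(m)|\le C\bar e.
\]
Since $|J|\le C$, the density $\Phi:=e^{-J(X,m)/\sigma^2}/\E e^{-J(X,m)/\sigma^2}$ satisfies
\[
\E\big|\Phi-\ell_z(m)/\pi_z\big|\le C\bar e.
\]
The terminal points are distinct, so Markov's inequality gives $\Prb(\zeta(X(T))\ne z)\le C\bar e$. Hence, for $w\in Z$, $t\in[0,T]$, and every $1$-Lipschitz $f$ with $|f|\le1$,
\[
\Big|\E\big[\Phi\,f(X(t))\,\mathbf 1_{\{\zeta(X(T))=w\}}\big]-\ell_w(m)\langle f,k_w(t)\rangle\Big|\le C\bar e+C\E|X(t)-Y(t)|.
\]
The left side does not depend on the coupling. Take its supremum over $f$ and integrate in $t$ with respect to $\tau$; the result is at most $C\bar e$. Then integrate in $x$ and use \eqref{e}. With $\|\cdot\|_{BL}$ the norm dual to bounded Lipschitz functions, we obtain
\[
\int\big\|q_w(m)k_w^m(t)-\ell_w(m)k_w(t)\big\|_{BL}\,\tau(dt)\le C\eps.
\]
The test function $f=1$ gives the first bound in \eqref{resp}. Since $\ell_w(m)\ge1/C$, the second bound follows. We also see that $q_w(m)$ is bounded below uniformly in $m$.

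\smallskip\noindent\emph{Step 3: a fixed point for each trap.}
The law $P_i^m$ conditioned on $\{\zeta_i(X(T))=z\}$ has a density with respect to the law of $\xi+\sigma_iW$, $\xi\sim\nu_i$, that is bounded uniformly in $m$. So the flows $k_{i,z}^m$ are $\frac12$-H\"older continuous in time, with a constant that depends on the data but not on $m$. Let $\mathcal K$ be the set of flows in $C([0,T];\cP^n)$ whose components have this H\"older constant. It is convex and compact.

Let $B$ be one of the traps, with its map $L$. For $(\alpha,m)\in B\times\mathcal K$ define
\[
\hat m_i:=\sum_{z\in Z_i}\alpha_{i,z}k_{i,z}^m,\qquad\hat\alpha:=\alpha+L\big(q(\hat m)-\alpha\big).
\]
The map $(\alpha,m)\mapsto(\hat\alpha,\hat m)$ is continuous, because $m\mapsto P_i^m$ is continuous in total variation. Clearly $\hat m\in\mathcal K$.

By \eqref{resp}, $\int d_1(\hat m_i(t),m_i^\alpha(t))\,\tau(dt)\le C\eps$. The map $\ell$ is uniformly continuous for this distance between flows, because $F$ and $G$ are bounded and uniformly continuous. Using \eqref{resp} again, we find that $q(\hat m)-\Lambda(\alpha)\to0$ as $\eps\to0$, uniformly in $(\alpha,m)$. We can thus fix $\eps$ so that $\hat\alpha\in B$ for all $(\alpha,m)\in B\times\mathcal K$ and for each of the $N$ traps.

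Schauder's theorem gives a fixed point $(\alpha,m)$. At this point $m=\hat m$, and $q(m)=\alpha$ because $L$ is invertible. Therefore $m_i(t)=\sum_zq_{i,z}(m)k_{i,z}^m(t)$, that is,
\begin{equation}\label{fp}
m_i(t)\text{ is the law of }X(t)\text{ under }P_i^m.
\end{equation}
Since $q(m)\in B$, different traps give different flows.

\smallskip\noindent\emph{Step 4: return to the PDEs.}
Let $m$ satisfy \eqref{fp}. Drop the index $i$, and put $f(t,x)=V(x)+F(x,m(t))$. Let $u$ solve
\[
\partial_tu+\tfrac12\sigma^2\Delta u=\sigma^{-2}fu,\qquad u(T,\cdot)=e^{-(g+G(\cdot,m(T)))/\sigma^2}.
\]
The coefficient $f$ is continuous and uniformly Lipschitz in $x$, so there is a solution that is continuous up to $t=T$ and classical for $t<T$ \cite[Chapter 1]{Fri}. The Feynman--Kac formula shows that $u$ is bounded away from zero and uniformly Lipschitz in $x$. Then $v:=-\sigma^2\log u$ solves the first equation of \eqref{mfg} with its terminal condition.

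By It\^o's formula, along $X=x+\sigma W$ the process
\[
\frac{u(t,X(t))}{u(0,x)}\exp\Big(-\frac1{\sigma^2}\int_0^tf(s,X(s))\,ds\Big)
\]
is the Girsanov density of the drift $\sigma^2Du/u=-Dv$. At $t=T$ it is the density of $P_x^m$. So $P^m$ is the law of the solution of \eqref{sde}, and by \eqref{fp} the pair $(v,m)$ solves \eqref{mfg}.

\smallskip\noindent\emph{Step 5: general terminal measures.}
We reduce to the previous case by ending the game with a short period without control. Choose distinct points $y_{i,z}$ and let $\delta\in(0,T)$. We first find $h\in(0,\delta)$ and smooth drifts $b_i$ on $[0,h]\times\T^d$ such that the solutions $X_i^x$ of $dX=b_i(s,X)ds+\sigma_idW$, $X(0)=x$, satisfy
\begin{equation}\label{steer}
d_1\big(\Law X_i^{y_{i,z}}(h),\,k_{i,z}(T)\big)\le\delta.
\end{equation}

We may assume that the targets $k_{i,z}(T)$ have finite support. Let $b_i=0$ during a time $h_1$. If $h_1$ is small, the laws of $y_{i,z}+\sigma_iW(h_1)$ have almost all their mass in disjoint neighbourhoods of the points $y_{i,z}$. These laws are absolutely continuous. By Vitali's covering theorem, almost all the mass in each neighbourhood lies in finitely many disjoint closed balls, each of small mass. Assign to each ball an atom of the corresponding target, so that the total mass assigned to an atom is close to its weight.

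By shrinking the balls towards their centres and then applying (I), we get a smooth isotopy that brings every ball close to its atom. Let $b_i$ be the velocity field of this isotopy, run during a time $h_2$ and vanishing near both ends. After rescaling this time interval to $[0,1]$, the noise has intensity $\sigma_i\sqrt{h_2}$. So \eqref{steer} holds with $h=h_1+h_2$ if $h_2$ is small.

For $\mu\in\cP^n$ let $\tilde\mu_j(s):=\int\Law X_j^x(s)\,\mu_j(dx)$, and define
\[
\tilde G_i(x,\mu):=\E\Big[\int_0^hF_i(X_i^x(s),\tilde\mu(s))\,ds+G_i(X_i^x(h),\tilde\mu(h))\Big].
\]
The couplings $(F,\tilde G)$ satisfy (FG). Consider for them the finite game with horizon $T-h$, the same vectors $\pi_i$, and the plans equal to $k_{i,z}(tT/(T-h))$ for $t<T-h$ and to $\delta_{y_{i,z}}$ at $T-h$. By \eqref{steer}, its map $\Lambda$ converges uniformly to the original one as $\delta\to0$. Fix $\delta$ so that the traps persist.

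Steps 1--4 give mechanical data $(V_i,g_i,\nu_i)$ and $N$ solutions $(v,m)$ on $[0,T-h]$ for the couplings $(F,\tilde G)$. Now take
\[
H_i(t,x,p):=\begin{cases}
\frac12|p+Dg_i(x)|^2-V_i(x)-\frac12\sigma_i^2\Delta g_i(x)&\text{if }t<T-h,\\
-b_i(t-T+h,x)\cdot p&\text{if }t\ge T-h,
\end{cases}
\]
with the same $\nu_i$, and with $0$ in place of $g_i$ in the terminal condition. These data are normalized. On $[T-h,T]$ the drift does not depend on $v_i$ and the equation for $v_i$ is linear. Its solution equals $\tilde G_i(\cdot,m(T-h))$ at time $T-h$. Hence each of the $N$ families $(v_i-g_i,m_i)_i$ extends to a solution of \eqref{mfg} on $[0,T]$.
\end{proof}

\begin{rem}
In the mechanical case, the only quantitative property of the data that was used is \eqref{e}. It survives uniformly small changes of $V_i,g_i$ and weakly small changes of $\nu_i$. So the multiplicity holds on an open set of mechanical data. The potentials we construct are large and oscillate rapidly.
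\end{rem}

\section{Multiple solutions of the MFG system}\label{sec:mult}
We first restate the failure of (WM).

\begin{lem}\label{lem:sep}
Assume that {\rm(WM)} fails. Then there are a nonempty set $I$, a number $T>0$, an $I$-pair $(\mu^1,\mu^0)$ and $I$-pairs $(m^{a,1},m^{a,0})$, $a=1,\dots,r$, such that
\begin{equation}\label{neg}
\frac Tr\sum_{a=1}^rQ_i^F(m^{a,1},m^{a,0})+Q_i^G(\mu^1,\mu^0)<0\qquad\text{for all }i\in I.
\end{equation}
\end{lem}

\begin{proof}
Take $I$ and $(\mu^1,\mu^0)$ for which no weights exist, and let $q=(Q_i^G(\mu^1,\mu^0))_{i\in I}$. Let $\mathcal C\subseteq\R^I$ be the convex cone generated by the vectors $(Q_i^F(m,m'))_{i\in I}$ of all $I$-pairs.

Suppose that $q+\mathcal C$ does not meet $(-\infty,0)^I$. Separating these two convex sets gives $\lambda\ne0$ with $\lambda_i\ge0$ and $\lambda\cdot(q+c)\ge0$ for all $c\in\mathcal C$. Since $\mathcal C$ is a cone, $\lambda\cdot q\ge0$ and $\lambda\cdot c\ge0$ on $\mathcal C$. This contradicts the choice of $I$ and $(\mu^1,\mu^0)$.

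So $q+c\in(-\infty,0)^I$ for some $c\in\mathcal C$. We may take the coefficients of $c$ rational. Repeating pairs, and adding a trivial pair $(m,m)$ if necessary, we obtain \eqref{neg}.
\end{proof}

For $s\in[0,1]^I$ let $m^{a,s}\in\cP^n$ have the components $s_im_i^{a,1}+(1-s_i)m_i^{a,0}$ for $i\in I$, and $m_j^{a,0}$ for $j\notin I$. Define $\mu^s$ in the same way. We write $\mathbf 0$ and $\mathbf 1$ for the constant vectors in $[0,1]^I$.

\subsection{Non-uniqueness caused by the running costs}

\begin{thm}\label{thm:many}
Assume that $d\ge2$ and that the couplings $(F,0)$ violate {\rm(WM)}. Then for all $\sigma_1,\dots,\sigma_n>0$ there is $T_0>0$ with the following property. For every $T\ge T_0$ and every $G$ there are mechanical data for which \eqref{mfg} has at least $2^{\lfloor T/T_0\rfloor}$ solutions.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:sep} to $(F,0)$, and set
\[
U_i(s):=\frac1r\sum_{a=1}^r\big\langle F_i(\cdot,m^{a,s}),m_i^{a,1}-m_i^{a,0}\big\rangle,\qquad\theta_i:=\frac{U_i(\mathbf 0)+U_i(\mathbf 1)}2,\qquad i\in I.
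\]
Inequality \eqref{neg} says that $U_i(\mathbf 1)<U_i(\mathbf 0)$. By continuity there are $\delta>0$ and $\eta\in(0,\frac12)$ such that, for all $i\in I$,
\begin{equation}\label{gap}
U_i-\theta_i\ge\delta\ \text{ on }[0,\eta]^I,\qquad U_i-\theta_i\le-\delta\ \text{ on }[1-\eta,1]^I.
\end{equation}
Choose $T_0$ with $(1+e^{\delta T_0/\sigma_i^2})^{-1}<\eta$ for all $i\in I$. Given $T\ge T_0$, divide $[0,T)$ into $N=\lfloor T/T_0\rfloor$ blocks of length $h=T/N\ge T_0$.

For $i\in I$ let $Z_i=\{0,1\}^N$, and let $\pi_{i,z}$ be proportional to $\exp(h\theta_i\sum_bz_b/\sigma_i^2)$. During the $b$-th block the plan $k_{i,z}$ takes the values $m_i^{1,z_b},\dots,m_i^{r,z_b}$, in this order and for equal times. A population $j\notin I$ has a single plan, which runs through $m_j^{1,0},\dots,m_j^{r,0}$ in every block. All plans end at the same Dirac mass.

For $\alpha\in\Sigma$ put $s_i^b(\alpha):=\sum_z\alpha_{i,z}z_b$. Up to a term that does not depend on $z$, the cost $c_{i,z}(m^\alpha)$ equals $h\sum_bz_bU_i(s^b(\alpha))$. Therefore $\Lambda(\alpha)_i$ is a product measure on $\{0,1\}^N$, and
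\begin{equation}\label{logit}
s_i^b(\Lambda(\alpha))=\Big(1+\exp\frac{h\,\big(U_i(s^b(\alpha))-\theta_i\big)}{\sigma_i^2}\Big)^{-1}.
\end{equation}
For $e\in\{0,1\}^N$ let
\[
B_e:=\big\{\alpha\in\Sigma:|s_i^b(\alpha)-e_b|\le\eta\text{ for all }i\in I\text{ and all }b\big\}.
\]
These $2^N$ sets are compact, convex and pairwise disjoint. If $\alpha\in B_e$, then $\Lambda(\alpha)$ has positive entries, and by \eqref{gap} and \eqref{logit} it satisfies strictly the inequalities that define $B_e$. So each $B_e$ is a trap with $L=\mathrm{Id}$, and Theorem \ref{thm:embed} applies.
\end{proof}

\subsection{Non-uniqueness in the general case}

\begin{thm}\label{thm:two}
Assume that $d\ge2$ and that {\rm(WM)} fails. Then for all $\sigma_1,\dots,\sigma_n>0$ there are a horizon $T$ and admissible data for which \eqref{mfg} has at least two solutions.
\end{thm}

\begin{proof}
Take $I$, $T$ and the pairs from Lemma \ref{lem:sep}. This time set
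\[
U_i(s):=\frac Tr\sum_{a=1}^r\big\langle F_i(\cdot,m^{a,s}),m_i^{a,1}-m_i^{a,0}\big\rangle+\big\langle G_i(\cdot,\mu^s),\mu_i^1-\mu_i^0\big\rangle.
\]
Again $U_i(\mathbf 1)<U_i(\mathbf 0)$, so \eqref{gap} holds with $\theta_i$ defined as before.

Let $h$ be a large number, and consider the couplings $(hF,hG)$. Build the finite game of the previous proof with the single block $[0,T)$, but let the plan $k_{i,z}$ end at $\mu_i^z$ for $i\in I$, and let the plan of $j\notin I$ end at $\mu_j^0$. Then \eqref{logit} holds, so there are two disjoint traps.

Theorem \ref{thm:embed} gives data $(H_i,g_i,\nu_i)$ with two solutions $(v,m)$ for $(hF,hG)$. The pairs $(v/h,m)$ solve \eqref{mfg} for $(F,G)$ and the data $\big(h^{-1}H_i(t,x,hp),\,g_i/h,\,\nu_i\big)$.
\end{proof}

\begin{rem}
Mechanical data do not suffice in Theorem \ref{thm:two}. Let $n=1$, $F=0$ and $G(x,m)=\varphi(x)\langle\varphi^3,m\rangle$, with $\varphi$ smooth and not constant. The functions $1,\varphi,\varphi^3$ are linearly independent, so $Q^G$ takes negative values.

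For mechanical data, the response to a flow with $\langle\varphi^3,m(T)\rangle=s$ is obtained by weighting $R_x$ with $e^{-s\varphi(X(T))/\sigma^2}$. The resulting mean of $\varphi^3(X(T))$ is nonincreasing in $s$, because $\varphi$ and $\varphi^3$ have nonnegative covariance under every measure. So at most one value of $s$ is consistent, and there is at most one solution.
\end{rem}

\section{Matching the non-uniqueness results with uniqueness theorems}\label{sec:uniq}
We use the duality computation of Lasry and Lions \cite{LL} for one population at a time. The symbol $\|\cdot\|$ denotes the total variation norm of a signed measure.

\begin{lem}\label{lem:dual}
Let $d\ge1$, and let $(v,m)$, $(v',m')$ be solutions of \eqref{mfg} with the same admissible data. Let $P_i,P_i'$ be the corresponding laws of \eqref{sde}, and set
\[
\mathcal E_i:=-\int_0^TQ_i^F(m(t),m'(t))\,dt-Q_i^G(m(T),m'(T)).
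\]
\begin{enumerate}[\upshape(i)]
\item If $P_i\ne P_i'$, then $\mathcal E_i>0$.
\item If $P_i\ne P_i'$ and the data are normalized, then $\mathcal E_i>\sigma_i^2\|P_i-P_i'\|^2$.
\item If $m=m'$, then $v=v'$.
\end{enumerate}
\end{lem}

\begin{proof}
Drop the index $i$ and the arguments $(t,x)$. Put $w=v-v'$, $\bar F=F(\cdot,m)-F(\cdot,m')$, and
\[
\mathcal B:=H(Dv')-H(Dv)-D_pH(Dv)\cdot(Dv'-Dv)\ge0.
\]
Define $\mathcal B'$ by exchanging $v$ and $v'$. By It\^o's formula and the equations for $v$ and $v'$, the process $w(t,X(t))$ has drift $-\mathcal B-\bar F$ under $P$, and drift $\mathcal B'-\bar F$ under $P'$. These drifts and $Dw$ are bounded. Take expectations and subtract. The initial terms cancel, and we get
\begin{equation}\label{dual}
\mathcal E=\E_P\int_0^T\mathcal B\,dt+\E_{P'}\int_0^T\mathcal B'\,dt.
\end{equation}

(i) At a point where $\mathcal B=0$, the vector $Dv'$ minimizes $p\mapsto H(p)-D_pH(Dv)\cdot p$, so $D_pH(Dv')=D_pH(Dv)$. If $\mathcal E=0$, the two drifts thus agree $dt\otimes P$-almost everywhere. Then $P=P'$ by uniqueness in law.

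(ii) For a convex function with $1$-Lipschitz gradient, both $\mathcal B$ and $\mathcal B'$ are at least $\frac12|D_pH(Dv)-D_pH(Dv')|^2$. Let $f=dP/dP'$. By \eqref{dual} and Girsanov's formula for the two relative entropies,
\[
\mathcal E\ge\sigma^2\int(f-1)\log f\,dP'>\sigma^2\int\frac{2(f-1)^2}{f+1}\,dP'\ge\sigma^2\Big(\int|f-1|\,dP'\Big)^2.
\]
The strict inequality holds pointwise where $f\ne1$. The last step is the Cauchy--Schwarz inequality.

(iii) Now $\bar F=0$ and $w(T,\cdot)=0$. Starting the process from $x$ at time $t$, the same computation gives $w(t,x)=\E\int_t^T\mathcal B\,ds\ge0$. By symmetry $w=0$.
\end{proof}

\subsection{Uniqueness for all time horizons}

\begin{thm}\label{thm:all}
Assume $d\ge2$, and fix $\sigma_1,\dots,\sigma_n>0$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The couplings $(F,G)$ satisfy {\rm(WM)}.
\item For all $T>0$ and all admissible data, \eqref{mfg} has at most one solution.
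\end{enumerate}
If $G=0$, they are also equivalent to
\begin{enumerate}
\item[\upshape(c)] For all $T>0$ and all mechanical data, \eqref{mfg} has at most one solution.
\end{enumerate}
The implication from {\rm(a)} to {\rm(b)} holds for $d=1$ as well.
\end{thm}

\begin{proof}
Assume (a), take two solutions, and let $I=\{i:P_i\ne P_i'\}$. Suppose that $I$ is not empty. For every $t$, $(m(t),m'(t))$ is an $I$-pair. Let $\lambda$ be the weights that (WM) provides for $(m(T),m'(T))$. Then $\sum_{i\in I}\lambda_i\mathcal E_i\le0$, which contradicts Lemma \ref{lem:dual}(i). So $I$ is empty and $m=m'$. By Lemma \ref{lem:dual}(iii), $v=v'$.

Theorem \ref{thm:two} shows that (b) implies (a). Clearly (b) implies (c). If $G=0$, then (c) implies (a) by Theorem \ref{thm:many}.
\end{proof}

\begin{rem}\label{rem:WM}
For $n=1$, (WM) is the condition of Lasry and Lions. For $n\ge2$ it follows from monotonicity with fixed positive weights, and it is weaker in two ways.

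First, the weights may vanish and may depend on $I$. This allows hierarchies. If $F_i,G_i$ depend only on $m_1,\dots,m_i$ and are monotone in $m_i$, then (WM) holds with all the weight on $\min I$, however strong the cross interactions are.

Second, the weights may depend on the terminal pair. If $F=0$, (WM) only says that whenever $\mu\ne\mu'$ there is some $i$ with $\mu_i\ne\mu_i'$ and $Q_i^G(\mu,\mu')\ge0$. Running costs need more, because different pairs can occur at different times.
\end{rem}

\subsection{Uniqueness for a given time horizon}
In this subsection the interactions are pairwise:
\begin{equation}\label{pair}
F_i(x,m)=\sum_{j=1}^n\int K_{ij}^F(x,y)\,m_j(dy),\qquad G_i(x,m)=\sum_{j=1}^n\int K_{ij}^G(x,y)\,m_j(dy).
\end{equation}
The kernels are Lipschitz and otherwise arbitrary. Let
\[
\cD:=\big\{\tfrac12(k^+-k^-):k^+,k^-\in\cP\big\}.
\]
This is the set of signed measures with zero mass and total variation at most $1$. For $\eta\in\cD^n$ let $K^F[\eta]$ be the $n\times n$ matrix with entries $\iint K_{ij}^F(x,y)\,\eta_i(dx)\,\eta_j(dy)$, and define $K^G[\eta]$ likewise. Set
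\[
S:=\diag(\sigma_1^2,\dots,\sigma_n^2),\qquad\cA_T:=T\conv\big\{K^F[\eta]:\eta\in\cD^n\big\}+\big\{K^G[\eta]:\eta\in\cD^n\big\}.
\]
Both summands are compact, and only the first is convexified. We say that $G$ is \emph{of point type} if every matrix $K^G[\eta]$ can be obtained with Dirac masses $k_i^\pm$. The coupling $G=0$ is of point type.

\begin{thm}\label{thm:T}
Assume $d\ge2$ and \eqref{pair}, and fix $T$ and $\sigma_1,\dots,\sigma_n$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\det(S+A)\ge0$ for all $A\in\cA_T$.
\item For all normalized data, \eqref{mfg} has at most one solution.
\end{enumerate}
If {\rm(a)} fails, there are normalized data with at least three solutions, and they can be taken mechanical when $G$ is of point type. The implication from {\rm(a)} to {\rm(b)} holds for $d=1$ as well.
\end{thm}

\begin{proof}
\emph{Step 1.} We first show that (a) implies
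\begin{equation}\label{strict}
\det\big(S+\diag(\theta)A\big)>0\qquad\text{for all }A\in\cA_T,\ \theta\in[0,1)^n.
\end{equation}
Let $\theta\in[0,1]^n$ and $D=\diag(\sqrt{\theta_i})$. Replacing $\eta_i$ by $\sqrt{\theta_i}\,\eta_i$ shows that $DAD\in\cA_T$. Since $D$ commutes with $S$, we have $\det(S+D^2A)=\det(S+DAD)\ge0$.

The determinant in \eqref{strict} is affine in each $\theta_i$, so it is a convex combination of its values at the vertices of the cube. The vertex $0$ has value $\det S>0$ and weight $\prod_i(1-\theta_i)$. This proves \eqref{strict}.

\smallskip\noindent\emph{Step 2.} Assume (a) and take two solutions with the same normalized data. Put $r_i=\|P_i-P_i'\|$. Let $\eta_i(t)=(m_i(t)-m_i'(t))/r_i$ if $r_i>0$, and $\eta_i(t)=0$ otherwise. Taking marginals does not increase total variation, so $\eta(t)\in\cD^n$ and
\[
A:=\int_0^TK^F[\eta(t)]\,dt+K^G[\eta(T)]\in\cA_T.
\]
By \eqref{pair}, $\mathcal E_i=-r_i(Ar)_i$. Let $\theta_i=\sigma_i^2r_i^2/\mathcal E_i$ if $r_i>0$, and $\theta_i=0$ otherwise. By Lemma \ref{lem:dual}(ii), $\theta\in[0,1)^n$, and by construction $(S+\diag(\theta)A)r=0$. Now \eqref{strict} gives $r=0$. Hence $m=m'$ and $v=v'$.

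\smallskip\noindent\emph{Step 3.} Assume that $\det(S+A)<0$ for some $A\in\cA_T$. By approximation we may take
\[
A=\frac TN\sum_{a=1}^NK^F[\eta^a]+K^G[\eta^0],\qquad\eta_i^a=\tfrac12\big(k_i^{a,+}-k_i^{a,-}\big).
\]
If $G$ is of point type, we take the $k_i^{0,\pm}$ to be Dirac masses. Let $Z_i=\{+,-\}$. Let the plan $k_{i,\pm}$ run through $k_i^{1,\pm},\dots,k_i^{N,\pm}$ in equal times and end at $k_i^{0,\pm}$.

Use the coordinates $s_i=\alpha_{i,+}-\alpha_{i,-}$ on $\Sigma$. Then $\frac12(c_{i,+}-c_{i,-})(m^\alpha)$ is $(As)_i$ plus a constant. Therefore
\[
\Lambda(s)_i=\tanh\frac{u_i-(As)_i}{\sigma_i^2},
\]
where $u\in\R^n$ can be given any value by the choice of the vectors $\pi_i$. The fixed points of $\Lambda$ are the solutions of $\Theta(s)=u$, where
\[
\Theta:(-1,1)^n\to\R^n,\qquad\Theta(s)_i:=\sigma_i^2\artanh s_i+(As)_i.
\]
Replacing $A$ by $tA$, $0\le t\le1$, gives a proper homotopy from $\Theta$ to an orientation-preserving diffeomorphism. So $\Theta$ has degree $1$.

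We have $\Theta(0)=0$ and $\det D\Theta(0)=\det(S+A)<0$. By Sard's theorem choose a regular value $u$ close to $0$. It has a preimage near $0$ with negative Jacobian, and hence at least two more with positive Jacobian. At each of these three fixed points the matrix
\[
\mathrm{Id}-D\Lambda(s)=\diag\big((1-s_i^2)/\sigma_i^2\big)\,D\Theta(s)
\]
is invertible. Small balls around them are disjoint traps, and Theorem \ref{thm:embed} concludes the proof.
\end{proof}

\begin{cor}\label{cor:Tstar}
Assume $d\ge2$, \eqref{pair} and $G=0$. Let $\kappa\ge0$ be the largest real number that is an eigenvalue of $-S^{-1}A$ for some $A\in\cA_1$. Then \eqref{mfg} has at most one solution for all normalized data, or equivalently for all mechanical data, if and only if $\kappa T\le1$.
\end{cor}

\begin{proof}
Here $\cA_T=T\cA_1$, and $\cA_1$ is compact and contains $0$. If $\det(S+TA)<0$ for some $A\in\cA_1$, then $\det(S+tA)=0$ for some $t\in(0,T)$, so $\kappa T>1$. Conversely, if $\kappa T>1$, then \eqref{strict} fails with $\theta_i=1/(\kappa T)$ for all $i$. So condition (a) of Theorem \ref{thm:T} fails.
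\end{proof}

\begin{rem}
If $D_pH_i$ is $L_i$-Lipschitz in $p$, the theorem applies to the functions $L_iv_i$, and the criterion holds with $\sigma_i^2/L_i$ in place of $\sigma_i^2$. In contrast with the short-horizon theorem of \cite{BF}, the threshold involves no bound on the initial densities, on $D_pH_i$, or on $Dv_i$.
\end{rem}

\section{Uniqueness and non-uniqueness for two and three populations}\label{sec:ex}
Let $\varphi$ be a Lipschitz function on $\T^d$ with range $[-1,1]$. Let $a=(a_{ij})$ and $b=(b_{ij})$ be $n\times n$ matrices, and consider
\begin{equation}\label{lin}
F_i(x,m)=\varphi(x)\sum_{j=1}^na_{ij}\langle\varphi,m_j\rangle,\qquad G_i(x,m)=\varphi(x)\sum_{j=1}^nb_{ij}\langle\varphi,m_j\rangle.
\end{equation}
The linear model of \cite[Section 5]{BF} corresponds to $n=2$ and $\varphi(x)=x$ on the real line.

As $\eta_i$ varies in $\cD$, the number $\langle\varphi,\eta_i\rangle$ fills $[-1,1]$, and Dirac masses already give all these values. So $G$ is of point type, and $\cA_T$ consists of the matrices
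\begin{equation}\label{Alin}
\big(Ta_{ij}c_{ij}+b_{ij}e_ie_j\big)_{ij},\qquad c\in\mathcal C_n:=\conv\big\{\xi\xi^\top:\xi\in[-1,1]^n\big\},\quad e\in[-1,1]^n.
\end{equation}
Theorem \ref{thm:T} thus reduces the whole family \eqref{lin} to a polynomial inequality. We solve it in three cases. By \emph{uniqueness at horizon $T$} we mean uniqueness for all normalized data, which here is the same as uniqueness for all mechanical data. A \emph{$P_0$-matrix} is a matrix whose principal minors are all nonnegative.

\begin{cor}\label{cor:lin}
Assume $d\ge2$ and \eqref{lin}.
\begin{enumerate}[\upshape(i)]
\item Let $n=2$ and $b=0$. Uniqueness at horizon $T$ holds if and only if $S+Ta$ is a $P_0$-matrix. Condition {\rm(WM)} holds if and only if
\[
a_{11}\ge0,\qquad a_{22}\ge0,\qquad a_{11}a_{22}\ge a_{12}a_{21}.
\]
\item Let $n$ be arbitrary and $a=0$. Uniqueness at horizon $T$ holds if and only if $S+b$ is a $P_0$-matrix. Condition {\rm(WM)} holds if and only if $b$ is a $P_0$-matrix.
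\item Let $n=3$, $\sigma_i=\sigma$, $b=0$ and
\[
a=\begin{pmatrix}1&\gamma&0\\0&1&\gamma\\\gamma&0&1\end{pmatrix},\qquad\gamma\ge0.
\]
Uniqueness at horizon $T$ holds if and only if $(\gamma-2)T\le3\sigma^2$. Condition {\rm(WM)} holds if and only if $\gamma\le2$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The set $\mathcal C_2$ consists of the symmetric matrices with $c_{11},c_{22}\in[0,1]$ and $c_{12}^2\le c_{11}c_{22}$. The minimum of $\det(S+A)$ over $c_{12}$ is
\[
(\sigma_1^2+Ta_{11}c_{11})(\sigma_2^2+Ta_{22}c_{22})-T^2(a_{12}a_{21})^+c_{11}c_{22}.
\]
This is affine in $c_{11}$ and in $c_{22}$, so it is enough to test $c_{11},c_{22}\in\{0,1\}$. These tests say exactly that $S+Ta$ is a $P_0$-matrix. That is true for all $T$ if and only if $a$ is a $P_0$-matrix. The claim on (WM) follows from Theorem \ref{thm:all}.

(ii) By \eqref{Alin}, $\det(S+A)=\det(S+\diag(e_i^2)\,b)$. This is affine in each $e_i^2$, and its values for $e_i^2\in\{0,1\}$ are $\det S$ and positive multiples of the principal minors of $S+b$.

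By Remark \ref{rem:WM}, (WM) says that every $\xi\ne0$ has a component with $\xi_i\ne0$ and $\xi_i(b\xi)_i\ge0$. This is the characterization of $P_0$-matrices by Fiedler and Pt\'ak \cite{FP}.

(iii) In this case
\[
\det(S+A)=\prod_{i=1}^3(\sigma^2+Tc_{ii})+T^3\gamma^3c_{12}c_{23}c_{31}.
\]
Average $\xi\xi^\top$ over the cyclic permutations of $\xi=(1,-1,0)$. We get $c_{ii}=\frac23$ and $c_{ij}=-\frac13$ for $i\ne j$. For this $c$ the determinant is negative if $(\gamma-2)T>3\sigma^2$.

Conversely, let $(\gamma-2)T\le3\sigma^2$. Only the case $c_{12}c_{23}c_{31}=-\beta^3$ with $\beta>0$ needs an argument. Changing the signs of some coordinates, we may assume that all three factors are negative.

On the cube we have $\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1\ge-1$, as one checks at the vertices. The inequality between arithmetic and geometric means then gives $\beta\le\frac13$. Next, testing the positive semidefinite matrix $c$ on the vector $(c_{ii}^{-1/2})_i$ gives $\sum_{i<j}|c_{ij}|(c_{ii}c_{jj})^{-1/2}\le\frac32$. Hence $(c_{11}c_{22}c_{33})^{1/3}\ge2\beta$. By H\"older's inequality,
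\[
\prod_{i=1}^3(\sigma^2+Tc_{ii})^{1/3}\ge\sigma^2+T(c_{11}c_{22}c_{33})^{1/3}\ge\sigma^2+2T\beta\ge\gamma T\beta.
\]
So the determinant is nonnegative. The claim on (WM) follows from Theorem \ref{thm:all}.
\end{proof}

\begin{rem}
The strict form of the inequalities in (i) is the sufficient condition obtained in \cite[Section 5]{BF}. If they fail, Theorem \ref{thm:many} gives exponentially many solutions. This includes the case $a_{11},a_{22}>0$, $\det a<0$, in which both populations are averse to their own crowding and which the examples of \cite{BF} do not reach.
\end{rem}

\begin{rem}
The principal minors of the matrix in (iii) are $1$ and $1+\gamma^3$. Let $\gamma>2$. By (ii), this matrix gives uniqueness for all admissible data when it is used as a terminal coupling, although by (iii) no fixed positive weights make it monotone. Used as a running coupling, it gives multiple solutions for every $T>3\sigma^2/(\gamma-2)$. The value $\gamma=2$ is the threshold for diagonal stability of this cyclic matrix, see \cite{AS}.
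\end{rem}

\begin{ex}
Consider two populations with pairwise running costs, $G=0$, and $K_{11}^F=K_{22}^F=0$. Define two bilinear forms on signed measures of zero mass by
\[
\beta_1(\eta_1,\eta_2)=\iint K_{12}^F(x,y)\,\eta_1(dx)\,\eta_2(dy),\qquad\beta_2(\eta_1,\eta_2)=\iint K_{21}^F(y,x)\,\eta_1(dx)\,\eta_2(dy).
\]
Condition (WM) asks that $\lambda_1\beta_1+\lambda_2\beta_2\ge0$ for some nonzero $\lambda\ge0$. Replacing $\eta_1$ by $-\eta_1$ shows that this form must vanish identically.

Therefore, for $d\ge2$, uniqueness for all data and horizons holds in exactly two situations. Either the choices of one population are unaffected by the other, or the interaction is zero-sum up to a positive factor and to terms that depend on one variable only. Every other interaction of this kind has a finite critical horizon, which is given by Corollary \ref{cor:Tstar}.
\end{ex}

\appendix
\section{Approximation of random step paths}
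A \emph{step path} is a map $[0,T]\to\T^d$ that is constant on each interval of a uniform partition of $[0,T)$. Its value at $T$ is arbitrary. Recall the notation \eqref{Rx} and \eqref{rho}.

The idea of the proof below is to confine the diffusion near one very long closed curve, on which the prescribed paths are recorded one after another at rapidly increasing scales. The terminal cost decides how far the process travels along the curve, and thereby which path it follows. The confinement in Step 3 is an elementary case of the limit studied by Katzenberger \cite{Kat}.

\begin{prop}\label{prop:app}
Assume $d\ge2$ and $\sigma,T,\eps>0$. Let $\Pi$ be a probability with finite support on the set of step paths. Then there are $V,g\in C^\infty(\T^d)$ and $\nu\in\cP$ with a smooth positive density such that
\[
\int d_\rho(R_x,\Pi)\,\nu(dx)<\eps.
\]
\end{prop}

\begin{proof}
The function $d_\rho(\cdot,\Pi)$ is bounded, and it is continuous for the weak convergence of laws on $C([0,T];\T^d)$. Moreover $R_x$ depends continuously on $x$. So it is enough to obtain $d_\rho(R_{x_0},\Pi)<\eps$ at one point $x_0$, and then to put almost all the mass of $\nu$ near $x_0$.

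Write $\Pi=\sum_{j=1}^J\pi_j\delta_{\gamma_j}$. Choose $M\ge2$ such that every $\gamma_j$ has a constant value $y_{j,a}$ on $I_a=[(a-1)T/M,aT/M)$, $a=1,\dots,M$. Take $M$ so large, and $\delta>0$ so small, that
\[
(T+1)\delta+\sqrt d\,T/M<\eps.
\]

\smallskip\noindent\emph{Step 1: the curve.}
Consider the ordered list of indices
\[
0;\quad(1,2),\dots,(1,M),(1,*);\quad\dots;\quad(J,2),\dots,(J,M),(J,*);\quad\infty.
\]
Choose pairwise disjoint open balls with these indices, such that $O_{j,a}$ lies within distance $\delta$ of $y_{j,a}$, and $O_{j,*}$ lies within distance $\delta$ of $\gamma_j(T)$. Applying (I) to points on a small circle, we get a smooth embedded closed curve through the centres of the balls in the given order. Let $L_0$ be its length.

A short arc through a centre can be replaced by a longer one inside the same ball, with any prescribed increase of length, so that the curve stays smooth and embedded. Indeed, near the centre the curve is a graph, and one can add to it a rapidly oscillating bump of suitable small amplitude.

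For a large parameter $\kappa$, add in this way the length $\kappa$ in $O_0$, the length $\kappa M^{j-1}$ in $O_{j,a}$ for $2\le a\le M$, and the length $4\kappa M^J$ in $O_\infty$. The new curve has length $L=L_0+5\kappa M^J$. Let $\Gamma:\R\to\T^d$ be its $L$-periodic parametrization by arclength, starting at the beginning of the modified arc in $O_0$.

The total length added before the arc in $O_{j,a}$ is $(a-1)\kappa M^{j-1}$. Hence
\begin{equation}\label{curve}
\Gamma(u)\in O_{j,a}\qquad\text{for }(a-1)\kappa M^{j-1}+L_0\le u\le a\kappa M^{j-1},\quad2\le a\le M.
\end{equation}
Likewise $\Gamma(L_j)\in O_{j,*}$ for some $L_j\in[\kappa M^j,\kappa M^j+L_0]$, $j=1,\dots,J$.

Let $\beta^0$ be a standard real Brownian bridge on $[0,T]$, and set
\[
X^u(t):=\Gamma\big(ut/T+\sigma\beta^0(t)\big),\qquad u\in\R.
\]
If $t$ is interior to $I_a$ and $a\ge2$, then almost surely
\[
\frac{L_jt/T+\sigma\beta^0(t)}{\kappa M^{j-1}}\longrightarrow\frac{Mt}T\in(a-1,a)\qquad\text{as }\kappa\to\infty.
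\]
By \eqref{curve}, the probability that $X^{L_j}(t)\in O_{j,a}$ tends to $1$. Also $X^{L_j}(T)\in O_{j,*}$. On $I_1$ we bound the distance by $\sqrt d$. Dominated convergence gives
\begin{equation}\label{bridge}
\limsup_{\kappa\to\infty}\E\rho(X^{L_j},\gamma_j)\le(T+1)\delta+\sqrt d\,T/M<\eps.
\end{equation}

\smallskip\noindent\emph{Step 2: the terminal weight.}
Let $\beta$ be a real Wiener process, let $p$ be the density of $\sigma\beta(T)$, and put $\bar p(u)=\sum_{k\in\Z}p(u+kL)$. For a smooth positive function $\chi$ on $\T^d$, let $R^\chi$ be the law of $X=\Gamma(\sigma\beta)$ weighted by $\chi(X(T))$ and normalized. Conditioning on $\sigma\beta(T)$ shows that $R^\chi$ is proportional to
\[
\int_\R\Law(X^u)\,\chi(\Gamma(u))\,p(u)\,du.
\]
Since $\Gamma$ embeds $\R/L\Z$, we can arrange that $\chi\circ\Gamma=f/\bar p$, for any smooth positive probability density $f$ on $\R/L\Z$. As $f$ tends weakly to $\sum_j\pi_j\delta_{L_j}$, the law $R^\chi$ tends weakly to
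\[
\sum_{j=1}^J\pi_j\sum_{k\in\Z}\frac{p(L_j+kL)}{\bar p(L_j)}\,\Law\big(X^{L_j+kL}\big).
\]
For large $\kappa$ we have $0<L_j\le L/4$, so $p(L_j+kL)/p(L_j)\le e^{-k^2L^2/(4\sigma^2T)}$. The total weight of the terms with $k\ne0$ therefore tends to $0$ as $\kappa\to\infty$. In view of \eqref{bridge}, we can fix first $\kappa$ and then $\chi$ so that
\begin{equation}\label{Rchi}
d_\rho(R^\chi,\Pi)<\eps.
\end{equation}

\smallskip\noindent\emph{Step 3: confinement to the curve.}
The curve is now fixed, and the constants $C$ may depend on it. Let $r(x)$ be the distance from $x$ to the curve, and let $s(x)\in\R/L\Z$ be the parameter of the nearest point. For some $r_0>0$, both $r^2$ and $s$ are smooth in a neighbourhood of $\{r\le r_0\}$. On this set
\begin{equation}\label{tube}
|D(r^2)|^2=4r^2,\qquad Ds\cdot D(r^2)=0,\qquad\big||Ds|-1\big|+|\Delta s|\le Cr.
\end{equation}
To check the last bound, note that $s$ is constant on the flat discs normal to the curve. So on the curve $Ds=\Gamma'$, and the second derivatives of $s$ in normal directions vanish. Differentiating $s(\Gamma(u))=u$ twice gives $D^2s(\Gamma',\Gamma')=-\Gamma'\cdot\Gamma''=0$. Thus $|Ds|=1$ and $\Delta s=0$ on the curve.

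Take $\psi\in C^\infty(\T^d)$ equal to $r^2/2$ on $\{r\le r_0\}$. For $K>0$ let
\[
dX_K=-KD\psi(X_K)\,dt+\sigma\,dW,\qquad X_K(0)=x_0:=\Gamma(0).
\]
We claim that $X_K$ converges in law to $\Gamma(\sigma\beta)$ as $K\to\infty$. Fix a small $r_1<r_0$, and let $t_1$ be the first time when $r(X_K)=r_1$. By \eqref{tube}, on $\{r\le r_0\}$ the generator of $X_K$ applied to $r^4$ is at most $-4Kr^4+Cr^2\le C^2/(16K)$. Hence
\[
\Prb(t_1\le T)\le\frac{C^2T}{16Kr_1^4}.
\]

Before $t_1$, let $\tilde s$ be the continuous real lift of $s(X_K)$ with $\tilde s(0)=0$. The large drift does not act on it, because $Ds\cdot D\psi=0$. Therefore
\[
d\tilde s=\tfrac12\sigma^2\Delta s(X_K)\,dt+\sigma\,Ds(X_K)\cdot dW.
\]
Define a real Wiener process $\beta$ by $d\beta=(Ds/|Ds|)(X_K)\cdot dW$ before $t_1$, and $d\beta=dW_1$ afterwards. By \eqref{tube} and Doob's inequality,
\[
\E\sup_{t\le t_1\wedge T}|\tilde s(t)-\sigma\beta(t)|\le Cr_1.
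\]
Also $|X_K-\Gamma(\tilde s)|\le r_1$ before $t_1$, and $\Gamma$ is $1$-Lipschitz. Letting $K\to\infty$ and then $r_1\to0$ proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.}
By Girsanov's theorem and It\^o's formula, the density of $\Law X_K$ with respect to $\Law(x_0+\sigma W)$ is
\[
\exp\Big(-\frac1{\sigma^2}\Big[K\psi(X(T))-K\psi(x_0)+\int_0^TV(X(t))\,dt\Big]\Big),\qquad V:=\frac{K^2}2|D\psi|^2-\frac{\sigma^2K}2\Delta\psi.
\]
Take this $V$ and $g:=K\psi-\sigma^2\log\chi$. Then $R_{x_0}$ is the law of $X_K$ weighted by $\chi(X(T))$ and normalized. Since $\chi$ is continuous and positive, Step 3 shows that $R_{x_0}\to R^\chi$ weakly as $K\to\infty$. By \eqref{Rchi}, $d_\rho(R_{x_0},\Pi)<\eps$ for large $K$.
\end{proof}

\end{document}
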